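# Rigorous construction of soliton families beyond the small-amplitude limit in nonlinear Schrödinger equations with non-parity-time-symmetric complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soliton families in Wadati-type complex potentials without parity-time symmetry have so far been supported by numerics and by formal small-amplitude expansions. In this article, we prove that these families exist, and we follow them to finite and large amplitudes. In one dimension, we reduce the soliton equation to an area-preserving planar system. Under a condition on the tails of the potential alone, this gives a focusing soliton at every positive propagation constant, even when there is no linear mode. In up to three dimensions, we prove that the small-amplitude expansions converge, continue defocusing families globally by an index count, and construct focusing families of arbitrarily large amplitude.

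## I. Introduction

A soliton in a medium with gain and loss must balance the two, in addition to balancing nonlinearity against dispersion. Such solitons are therefore usually isolated. Parity-time (PT) symmetry makes the first balance automatic and restores continuous families [1], and the bifurcation of these families from linear modes was proved by Dohnal and Siegl [2]. For a generic complex potential without this symmetry, the bifurcation is obstructed [3].

The Wadati potentials $g^2(x)+ig'(x)$ [4] are an exception. Soliton families were found numerically for asymmetric $g$, in one dimension (1D) in [5] and for separable 2D potentials in [6]. Konotop and Zezyulin [7] traced the 1D families to a constant of motion, which reduces a shooting problem to the intersection of two curves. That the curves do intersect was observed numerically. Nixon and Yang [8] used the same constant to set up a perturbation theory for the soliton amplitude.

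The closest work to ours is that of Yang [9], who constructed the families bifurcating from linear modes, in 1D and 2D, to all orders in the amplitude. That construction is formal, since the series is not shown to converge or to represent an exact solution. It also requires three nondegeneracy conditions and, in 2D, a property of an adjoint kernel, all to be checked numerically for each potential. Finally, it is confined to small amplitudes. Later studies have treated non-Wadati potentials [10], solutions on plane-wave backgrounds [11], and bright solitons by numerical and variational approximations [12]. We are not aware of an earlier existence proof for the asymmetric families.

In this article, we prove the following results for cubic nonlinearity.

1. In 1D, focusing solitons exist for every propagation constant $\mu>0$, whatever the size and shape of $g$, under a mild condition on its tails (Theorem 1).
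2. In dimensions $d\le3$, the small-amplitude series converges to an exact soliton. Bifurcation needs only one nondegeneracy condition, which also allows exceptional points (Theorem 2).
3. In dimensions $d\le3$, defocusing families continue from the linear modes down to an explicit threshold, as long as a signed count of these modes is nonzero (Theorem 3).
4. In 1D, for positive $g$ with monotone tails, the family through the top linear mode covers all $\mu>0$ (Theorem 4).
5. In 1D and 2D, nontrivial smooth Wadati-type potentials support a focusing family of unbounded amplitude. The same holds in 3D under a degree condition (Theorem 5).

Several of our tools are borrowed. The conservation law comes from [6,7]. The use of area preservation to force invariant curves to intersect goes back to Poincaré. The auxiliary parameter of Sec. III is a standard device for periodic orbits of conservative systems [13,14], and our index count follows the pattern of global bifurcation theory [14,15]. The large-amplitude construction adapts the reduction of Floer and Weinstein [16].

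## II. Soliton families in the 1D case

We begin with the equation

$$iU_t+U_{xx}+(g^2+ig')U+\sigma|U|^2U=0,\qquad \sigma=\pm1. \tag{1}$$

Throughout the article, $g\in C^1(\mathbb R)$ is real and $g,g'\to0$ as $|x|\to\infty$. Complex conjugation of the soliton equation replaces $g$ by $-g$, so the overall sign of $g$ is immaterial.

Let $D=\partial_x+ig$ and $\bar D=\partial_x-ig$. For $U=e^{i\mu t}u(x)$ with $\mu=k^2$ and $k>0$, Eq. (1) becomes

$$\bar DDu-\mu u+\sigma|u|^2u=0. \tag{2}$$

A soliton is a nonzero solution in $H^2$. The constant of motion of [7] vanishes on solitons:

$$|Du|^2-\mu|u|^2+\tfrac{\sigma}{2}|u|^4=0. \tag{3}$$

### A. An area-preserving planar system for solitons

A soliton has no zeros, because by (3) a zero of $u$ would also be a zero of $u_x$. We may therefore set

$$w=a+ib=Du/u,\qquad \rho=|u|^2 .$$

Equation (3) reads $\sigma\rho=2(\mu-|w|^2)$, and Eq. (2) reads $w'+w^2-2igw=\mu-\sigma\rho$. Eliminating $\rho$ gives

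$$a'=a^2+3b^2-2gb-\mu,\qquad b'=2a(g-b). \tag{4}$$

This system is Hamiltonian, with Hamiltonian $(b-g)(a^2+b^2-\mu)$. Its flow thus preserves area, despite the gain and loss in (1). With $q=\rho b$ and $j=\rho(b-g)$, every orbit satisfies

$$\rho'=2a\rho,\qquad q'=g\rho',\qquad j'=-g'\rho. \tag{5}$$

The last two relations appear in other notation in [8,11].

Let $\sigma=1$. The open disc $B=\{|w|<k\}$ is invariant, and each orbit in $B$ gives a solution $u=\rho^{1/2}\exp\left(i\int(b-g)\,dx\right)$ of (2).

This solution is a soliton if $b\to0$ at both ends. Indeed, then $a'=a^2-\mu+o(1)$ with $|a|\le k$, so $a$ tends to $k$ or $-k$ at each end. Since $\rho'=2a\rho$ and $\rho\le2\mu$, we must have $a\to\mp k$ as $x\to\pm\infty$, and $u$ decays exponentially.

**Theorem 1.** *Let $\sigma=1$ and $\mu=k^2>0$. Equation (2) has a soliton if either*

*(a) $\int|g|e^{2k|x|}dx<\infty$, or*

*(b) $xg'(x)$ does not change sign on $\{|x|\ge R_0\}$, for some $R_0$.*

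*Moreover, for all but countably many $\mu>0$, every soliton lies on a real-analytic curve of solitons parameterized by $\mu$.*

Condition (b) says that the two tails of $g$ are monotone and lie on the same side of zero. Solitons thus exist for every $\mu>0$ for all such $g$, and also for all $g$ that decay faster than exponentially. The proof occupies the next two subsections.

### B. Two bisections of the disc

We label orbits by $z=w(0)\in B$, and take closures and boundaries relative to $B$. Under (a) we have $g\in L^1$, and under (b) we have $g'\in L^1$. Since $\rho$ and $\rho'$ are uniformly bounded and $q=j+g\rho$, Eq. (5) shows that the limits

$$q_\pm(z)=\lim_{x\to\pm\infty}q(x)=\lim_{x\to\pm\infty}j(x)$$

exist uniformly in $z$. They are therefore continuous. Define the open sets $P_\pm=\{q_\pm>0\}$ and $N_\pm=\{q_\pm<0\}$.

**Lemma 1.** *Each of these four sets is connected and has area $|B|/2$.*

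*Proof.* We have $q=f(w)$ with $f=2(\mu-|w|^2)b$. For $\delta>0$, the set $\{f>\delta\}$ is convex, because $\log f$ is concave on the upper half-disc. For large $x$,

$$\{q_+>2\delta\}\subset\{z:f(w(x))>\delta\}\subset P_+ .$$

The middle set is connected and has the same area as $\{f>\delta\}$. Letting $\delta\to0$, we see that $P_+$ is connected and $|P_+|\ge|B|/2$. The same holds for the disjoint set $N_+$, so both areas equal $|B|/2$. The sets $P_-$ and $N_-$ are treated alike. ∎

We now find a point $z_0$ with $q_+(z_0)=q_-(z_0)=0$.

*Case I: $P_+\cap P_-\ne\emptyset$.* By Lemma 1, $|N_+\cap N_-|=|P_+\cap P_-|>0$, so $N_+\cup N_-$ is connected. Let $C$ be a component of $P_+\cap P_-$, and let $E$ be the component of $B\setminus\bar C$ that contains $N_+\cup N_-$.

The open disc is unicoherent, meaning that two closed connected sets which cover it have connected intersection [17]. Applied to $\bar E$ and $B\setminus E$, this shows that the nonempty set $\partial E\subset\partial C$ is connected. On this set, $q_\pm\ge0$ and $q_+q_-=0$.

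Suppose $q_+$ and $q_-$ have no common zero on $\partial E$. By connectedness, one of them vanishes on all of $\partial E$ and the other is positive, say $q_+=0<q_-$. The connected set $P_+$ then contains $C$ and misses $\partial E$, so it misses $E$. This gives $|E|\le|B|/2$. But $E$ contains $N_-$ and meets $P_-$, so $|E|>|B|/2$. This contradiction gives a common zero $z_0\in\partial C$.

*Case II: $P_+\cap P_-=\emptyset$.* By Lemma 1, $P_+\cup P_-$ is dense. Since $B$ is connected, there is a point $z_0\in\bar P_+\cap\bar P_-$. It lies in neither of the two disjoint open sets, so $q_\pm(z_0)=0$.

### C. Localization of the selected orbit

It remains to show that $b\to0$ along the orbit of $z_0$. Under (a), we use $q(x)=-\int_x^\infty g\rho'$ and $|\rho'|\le2k\rho$ to get

$$|b(x)|\le2k\int_x^\infty|g(t)|e^{2k(t-x)}dt\to0\qquad(x\to+\infty).$$

The other end is the same.

Under (b), we must rule out an infinite train of humps. We may assume that $xg'\le0$ and $0\le g<k$ for $|x|\ge R_0$. By (5), every orbit then satisfies

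$$j(x)\le q_\pm\qquad\text{for }\pm x\ge R_0. \tag{6}$$

In particular, $b\le g$ in the tails of the orbit of $z_0$.

Let $\Gamma$ be the open segment from $c=-2ik/3$ to $-ik$. For $|x|\ge R_0$ we have $a'\ge\mu/3$ on $\Gamma$. All crossings of $\Gamma$ in the tails are thus transversal and counterclockwise about $c$. We claim that the orbit of $z_0$ makes only finitely many of them.

Fix a reference orbit $w_*$ with label $z_*\in N_+$. For $z\in P_+$, let $\omega(x)$ be a continuous argument of $w-w_*$. The derivative $\omega'$ is bounded by the Lipschitz constant of (4), uniformly in $z$.

By uniform convergence of $q$, there are $\delta>0$ and $R\ge R_0$ with the following property. For $x\ge R$, the convex set $\{f<-\delta\}$ contains $c$ and $w_*(x)$, but contains no $w(x)$ with $z\in P_+$. Such a $w$ avoids the segment from $c$ to $w_*$, so the increments of $\omega$ and $\arg(w-c)$ differ by less than $2\pi$. If $m_+$ is the number of crossings in $(R,X)$, it follows that

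$$\omega(X)-\omega(R)\ge2\pi m_+-4\pi. \tag{7}$$

When $z_*\in N_-$ and $z\in P_-$, the same reasoning gives $\omega(-R)-\omega(-X)\ge2\pi m_--4\pi$, where $m_-$ counts crossings in $(-X,-R)$.

In Case I, take $z_*\in N_+\cap N_-$. For $z\in C$ we have $\operatorname{Im}(w-w_*)>0$ for all large $|x|$, locally uniformly in $z$. So there is an integer $l$ such that $|\omega(X)-\omega(-X)-2\pi l|<\pi$ for all large $X$. This integer is locally constant, and hence constant on $C$. By (7) and its counterpart, $m_\pm$ are bounded on $C$, uniformly in $X$.

In Case II, Eq. (6) shows that all orbits with $b(-R_0)>g(-R_0)$ belong to $P_-$. None of them is in $P_+$, so by Lemma 1 we can choose $z_*\in N_+$ among them. For $z\in P_+$, the quantity $\operatorname{Im}(w-w_*)$ is then negative at $-R_0$ and positive for large $x$. Thus $|\omega(X)-\omega(-R_0)-(2l+1)\pi|<\pi$ for large $X$, with $l$ constant on the connected set $P_+$. By (7), $m_+$ is bounded on $P_+$. Exchanging the two ends, $m_-$ is bounded on $P_-$.

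Transversal crossings persist under small changes of $z$. In both cases the bounds therefore pass to $z_0$, which proves the claim.

Now suppose that $b(x_n)\le-\varepsilon<0$ along the orbit of $z_0$, with $|x_n|\to\infty$. Since $q\to0$, we have $\rho(x_n)\to0$. A subsequence of $w(x_n+\cdot)$ then converges locally uniformly to an orbit of (4) with $g=0$ on the open lower semicircle. That orbit crosses the line $a=0$ transversally at $-ik$. Hence $w$ crosses $\Gamma$ infinitely often, contrary to the claim. Together with $b\le g$, this gives $b\to0$, so the orbit is a soliton.

For the last statement of Theorem 1, note that the left side of (2) is real-analytic in $(u,\mu)$, and its $u$-derivative is Fredholm for $\mu>0$. By Lyapunov–Schmidt reduction, the solution set is locally a finite-dimensional analytic set. It is thus a countable union of connected analytic manifolds [18].

On each manifold where $\mu$ is not constant, we decompose the critical set of $\mu$ in the same way. By induction on dimension, $\mu$ is then either constant or a submersion on each piece. Away from the countably many constant values, every soliton lies on a piece of the second kind, and so on an analytic curve parameterized by $\mu$. This completes the proof of Theorem 1. ∎

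### D. Linear modes and fundamental solitons

To treat linear modes and both signs of $\sigma$ together, we write $u=|s|^{1/2}v$ with $\|v\|_{L^2}=1$, where $s=\sigma\int|u|^2$ is the signed power. Then

$$\bar DDv-\mu v+s|v|^2v=0, \tag{8}$$

and linear modes are the solutions with $s=0$. Equations (4) and (5) still hold, with $w=Dv/v$, $\rho=|v|^2$ and $s\rho=2(\mu-|w|^2)$. In polar form $w=re^{i\theta}$,

$$\theta'=2g-(3r-\mu/r)\sin\theta. \tag{9}$$

For a localized solution, $r\to k$. The angle $\theta$ then tends to an even multiple of $\pi$ at $-\infty$ and an odd multiple at $+\infty$.

If $s\le0$, then $r\ge k$ and $3r-\mu/r>0$. Modulo $2\pi$, the angle must cross $(0,\pi)$ upward or $(-\pi,0)$ downward. Equation (9) therefore gives the necessary condition

$$\int|g|\,dx>\pi/2\qquad(s\le0). \tag{10}$$

For $s=0$, Eq. (9) is the Prüfer equation $\theta'=2g-2k\sin\theta$ of the Zakharov–Shabat problem, for which the threshold $\pi/2$ is due to Klaus and Shaw [19]. We derive the linear facts that we need.

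Since $0$ and $\pi$ are hyperbolic equilibria when $g=0$, there are unique solutions $\theta_\pm$ with $\theta_-(-\infty)=0$ and $\theta_+(+\infty)=\pi$. They depend smoothly on parameters. Put

$$\Theta(k)=\theta_-(0)-\theta_+(0),\qquad n(k)=\lceil\Theta(k)/2\pi\rceil .$$

Then $k^2$ is an eigenvalue exactly when $\Theta(k)\in2\pi\mathbb Z$. Also $\Theta\to-\pi$ as $k\to\infty$, because $|\sin\theta_\pm|\le\max|g|/k$.

At an eigenvalue, a variation of $g$ and $k$ gives $(\rho\,\delta\theta)'=2\rho(\delta g-\sin\theta\,\delta k)$. Integrating,

$$\rho(0)\,\delta\Theta=2\int\rho\,\delta g\,dx-\frac{2Q}{k}\,\delta k,\qquad Q=\int q\,dx. \tag{11}$$

Hence, if all linear modes have $Q\neq0$ and $k^2$ is not an eigenvalue, $n(k)$ is the sum of $\operatorname{sgn}Q$ over the eigenvalues above $k^2$.

Suppose now that $g\ge0$ and $\int g>\pi/2$. Then $\theta_-\ge0$ and $\theta_+\le\pi$, so $\Theta\ge-\pi$.

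If $\Theta(k)\le0$, then $0\le\theta_-\le\theta_+\le\pi$, which implies $2\int_{-R}^Rg-4kR\le\pi$ for all $R$. This fails for small $k$, so $\Theta$ has a zero. At any zero we have $0\le\theta\le\pi$, so $Q>0$ and $\Theta'<0$. The zero $k_0$ is therefore unique, $k_0^2$ is the largest real eigenvalue, and

$$n(k)\ge1\ \ (k<k_0),\qquad n(k)=0\ \ (k>k_0). \tag{12}$$

We call a solution of (8) *fundamental* if $b\ge0$ everywhere. The linear mode at $k_0^2$ is fundamental.

**Lemma 2.** *Let $g>0$, $\int g>\pi/2$, and $xg'\le0$ for large $|x|$. Among the solutions $(v,\mu,s)\in H^2\times(0,\infty)\times\mathbb R$ of (8), the fundamental ones form an open and closed set. They satisfy $\operatorname{sgn}(k-k_0)=\operatorname{sgn}s$. Those with $s\ge0$ and $\mu\le\mu_1$ form a compact set, for every $\mu_1$.*

*Proof.* Closedness is clear. Any orbit with $b\ge0$ has $b>0$, since at a zero of $b$ Eq. (4) would give $a=0$ and $b''=-2\mu g<0$. Nearby solutions thus have $b>0$ on any given bounded interval.

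Outside a sufficiently large interval, all nearby solutions satisfy $\rho''=(6|w|^2-4gb-2\mu)\rho>0$. So $\rho$ is monotone in each tail. Then $q'=g\rho'$ and $q(\pm\infty)=0$ give $q>0$ there. This proves openness.

A fundamental solution has $0<\theta<\pi$. If $s>0$, then $3r-\mu/r<2k$. Comparing (9) with the Prüfer equation, from $-\infty$ and from $+\infty$, gives $\theta_-<\theta<\theta_+$. Thus $\Theta<0$ and $k>k_0$. The inequalities reverse for $s<0$ and become equalities for $s=0$.

Finally, take a sequence of fundamental solutions with $s_n\ge0$ and $k_0^2\le\mu_n\le\mu_1$. A subsequence of $w_n$ converges locally uniformly to an orbit with $b>0$. By (6), these orbits and their limit have $b\le g$ in the tails. So the limit has $b\to0$, and $a\to k$ or $a\to-k$ at $+\infty$. The first option would make $b$ eventually nondecreasing, by (4), which is impossible.

Hence $a_n(X)<-k_0/2$ for some large $X$ and all large $n$. This inequality persists for $x\ge X$, because $a_n'\le a_n^2-\mu_n+g^2$ there. The same argument applies at $-\infty$.

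Thus $v_n/v_n(0)$ decays exponentially, uniformly in $n$, and has bounded logarithmic derivative. It follows that $|v_n(0)|$ is bounded above and below, and that $s_n\le2\mu_1/|v_n(0)|^2$ is bounded. Equation (8) now gives compactness in $H^2$. ∎

## III. Soliton families in the 2D and 3D cases

We now consider the potential $V=g^2(x)+ig'(x)+h(y)$, where $\mathbf r=(x,y)\in\mathbb R\times\mathbb R^{d-1}$ and $d\le3$. The function $h$ is real and bounded, and vanishes at infinity. With $L=\Delta+V$, the soliton equation in the form (8) is

$$(L-\mu)v+s|v|^2v=0. \tag{13}$$

Everything in this section also holds for $d=1$, with $y$ and $h$ omitted. We write $\langle u,v\rangle=\int\bar uv$, and $\|\cdot\|$ is the $L^2$ norm.

### A. An augmented system for solitons

The conservation law of [6] can be written as

$$\operatorname{Re}\langle Dv,(L-\mu)v+s|v|^2v\rangle=0\qquad\text{for all }v\in H^2,\ \mu,s\in\mathbb R. \tag{14}$$

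To verify this, write $L=\bar DD+\Delta_y+h$. The first two terms contribute $\operatorname{Re}\langle Dv,\bar D(Dv)\rangle$ and, for smooth $v$, $-\operatorname{Re}\langle D\nabla_yv,\nabla_yv\rangle$. Both vanish because $D$ and $\bar D$ are skew-adjoint. The other terms are integrals of $x$-derivatives, since $2\operatorname{Re}(\overline{Dv}\,v)=\partial_x|v|^2$.

We introduce an extra real unknown $\lambda$ and consider

$$F(v,\mu,\lambda,s)\equiv(L-\mu)v+s|v|^2v+\lambda Dv=0. \tag{15}$$

By (14), any solution has $\lambda\|Dv\|^2=0$. If $Dv=0$, then $|v|$ is independent of $x$, so $v=0$. Thus *every nonzero solution of (15) has $\lambda=0$ and solves (13)*. The parameter $\lambda$ supplies the one unknown that is missing for a generic complex potential.

### B. Convergence of the perturbation series

Let $\mu_0$ be a real discrete eigenvalue of $L$, with eigenspace spanned by $\phi$ and $\|\phi\|=1$. Let $\eta=-iD$, which is the pseudo-Hermiticity operator of [20] up to a constant factor. By (14), the numbers

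$$Q=\langle\eta\phi,\phi\rangle,\qquad M=\langle\eta\phi,|\phi|^2\phi\rangle$$

are real. In 1D, $Q$ is the quantity in (11) and $M=\int\rho q\,dx$.

**Theorem 2.** *If $(Q,M)\ne(0,0)$, the solutions of (13) near $(\phi,\mu_0,0)$ form, up to phase, a real-analytic curve. All points of this curve other than the linear mode give solitons. If $QM\ne0$, then for small $\epsilon=\mu-\mu_0$ with $\sigma\epsilon QM>0$, these solitons are given by a series*

$$u=|\epsilon|^{1/2}\left(u_0+\epsilon u_1+\epsilon^2u_2+\cdots\right),\qquad u_0=|Q/M|^{1/2}\phi, \tag{16}$$

*which converges in $H^2$.*

*Proof.* By (14), the sesquilinear form $\langle\eta u,(L-\mu_0)v\rangle$ is real on the diagonal, so it is Hermitian. Hence $\eta\phi\neq0$ is orthogonal to the range of $L-\mu_0$. This operator is Fredholm of index zero, so its range is exactly $(\eta\phi)^\perp$. In particular, $Q\neq0$ if and only if $\mu_0$ is algebraically simple.

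After a phase rotation and a rescaling of $v$ and $s$, we may write $v=\phi+\xi$ with $\xi\perp\phi$. The map $F$ is real-analytic into $L^2$, and its derivative at the linear mode is

$$(L-\mu_0)\dot\xi-\dot\mu\,\phi+\dot s\,|\phi|^2\phi+\dot\lambda\,D\phi. \tag{17}$$

The first term maps $\phi^\perp$ bijectively onto $(\eta\phi)^\perp$. The inner product of $\eta\phi$ with (17) is

$$-Q\dot\mu+M\dot s+i\|\eta\phi\|^2\dot\lambda .$$

So the derivative is invertible in $(\xi,\mu,\lambda)$ if $Q\ne0$, and in $(\xi,s,\lambda)$ if $M\ne0$. The analytic implicit function theorem gives the curve, and $\lambda\equiv0$ on it. The analytic function $s$ does not vanish identically, because $\mu_0$ is an isolated eigenvalue.

If $QM\ne0$, then $s=(Q/M)\epsilon+O(\epsilon^2)$, and $u=|s|^{1/2}v$ has the form (16). ∎

The same invertibility determines a formal solution of (13) order by order. Thus (16) is the only formal series of its type once the phase is fixed by $\langle\phi,u\rangle>0$.

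If $Q$ or $M$ vanishes, then $\phi$ or $|\phi|^2\phi$ lies in the range of $L-\mu_0$, and the numerator or denominator in the leading-amplitude formula of [9] vanishes. All cases treated in [9] therefore have $QM\neq0$. Theorem 2 also covers exceptional points with $Q=0\neq M$.

### C. An index count for linear modes

For $d\ge2$, let $\Lambda\le\max g^2$ be the top of the spectrum of $\partial_x^2+g^2$, and let $\nu_1$ be the top of the spectrum of $L_y=\Delta_y+h$. Define

$$\mu_*=\max(\Lambda,\nu_1).$$

Let $\nu_j$ run over the positive eigenvalues of $L_y$, with multiplicity. For $d=1$, set $\mu_*=0$ and use the single value $\nu_1=0$.

Far from the origin, either $g^2$ or $h$ is small. A slowly varying partition of unity therefore gives, for each $\delta>0$, constants $C_0$ and $R$ such that

$$\int\left(\operatorname{Re}V\,|v|^2-|\nabla v|^2\right)\le(\mu_*+\delta)\|v\|^2+C_0\int_{|\mathbf r|<R}|v|^2. \tag{18}$$

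Hence $L-\mu$ is a compact perturbation of an invertible operator when $\operatorname{Re}\mu>\mu_*$, and the spectrum of $L$ in that half-plane is discrete.

Since $L_y$ commutes with $L$, each real eigenvalue above $\mu_*$ has the form $k^2+\nu_j$, where $k^2$ is a 1D eigenvalue. Its eigenspace is spanned by products of modes in $x$ and $y$. We count these modes by the finite sum

$$\kappa(\mu)=\sum_jn\left(\sqrt{\mu-\nu_j}\right),\qquad\mu>\mu_*.$$

We also need a decay estimate of Agmon type. Let $\mu\ge\mu_*+4\delta$, and let $\chi=\min(\sqrt\delta\,|\mathbf r|,m)$ with $m\ge0$. We multiply (13) by $e^{2\chi}\bar v$, take the real part, and apply (18) to $e^\chi v$. This gives

$$2\delta\|e^\chi v\|^2\le C_0\int_{|\mathbf r|<R}e^{2\chi}|v|^2+s\int e^{2\chi}|v|^4. \tag{19}$$

Letting $m\to\infty$, we obtain a uniform bound on $\|e^{\sqrt\delta|\mathbf r|}v\|$ for normalized solutions, provided $s|v|^2$ is uniformly bounded above and is at most $\delta$ outside a fixed ball.

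Let $\mathcal S_\sigma$ be the set of solutions $([v],\mu,s)$ of (13) with $\|v\|=1$, $\mu>\mu_*$ and $\sigma s\ge0$. Here $[v]$ denotes $v$ up to phase, and the topology is that of $H^2$. A *connected family* is a connected subset of $\mathcal S_\sigma$.

**Lemma 3.** *Suppose $\mu_1>\mu_*$ is not an eigenvalue. Let $\Sigma\subset\mathcal S_\sigma$ be compact and relatively open, and suppose its linear modes are exactly those with real eigenvalue above $\mu_1$. Then $\kappa(\mu_1)=0$.*

*Proof.* We first write (15) as a compact fixed-point problem. Let $X$ and $Y$ be $H^2$ and $L^2$ with the weight $\exp(\beta\sqrt{1+|\mathbf r|^2})$. By (19) and elliptic estimates, $\Sigma$ is compact in the topology of $X$ for small $\beta>0$. The map $v\mapsto|v|^2v$ is compact from $X$ to $Y$.

Let $I\subset(\mu_*,\infty)$ be a compact interval whose interior contains all values of $\mu$ on $\Sigma$. If $\Pi_0$ is the spectral projection for the eigenvalues in $I$, then $L-i\Pi_0$ has no spectrum in $I$. Approximate $\Pi_0$ by a finite-rank operator $\Pi$ with smooth, compactly supported integral kernel. Conjugation by the weight changes $L$ by $O(\beta)$ as an operator from $H^2$ to $L^2$. Thus

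$$A=L-\mu+\lambda D-i\Pi:\ X\to Y$$

is invertible for $\mu\in I$ and small $\beta$ and $|\lambda|$. The map

$$K=v-A^{-1}F=-A^{-1}\left(i\Pi v+s|v|^2v\right)$$

is compact and commutes with phase rotations. With $\zeta=\mu+i\lambda$ and $\|v\|=1$, define

$$T_s([v],\zeta)=\big([K],\ \zeta+\langle v,K\rangle-1\big)$$

on $\mathbb P\times\mathbb C$, where $\mathbb P$ is the manifold of complex lines in $X$. This map is defined and compact near $\Sigma$. Its fixed points are the solutions of $K=v$, that is, of (15).

We use the fixed point index for compact maps on absolute neighborhood retracts [21]. It is additive and homotopy invariant, and in a chart it equals the Leray–Schauder degree of $\mathrm{id}-T_s$. Take a bounded neighborhood of $\Sigma$ in $\{\sigma s\ge0\}$ whose closure contains no other fixed points. The index on its $s$-slices is constant, and it vanishes for large $|s|$. So the index at $s=0$ is zero. We show that it also equals $-\kappa(\mu_1)$.

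Suppose first that all real eigenvalues above $\mu_1$ are algebraically simple, and let $(\phi,\mu_0)$ be one of these modes. Use the chart $[\phi+\xi]$ with $\xi\perp\phi$, and identify $(\dot\xi,\dot\zeta)$ with $\dot\xi+\dot\zeta\phi\in X$. The derivative of $\mathrm{id}-T_0$ is then $A^{-1}$ applied to (17) with $\dot s=0$.

By the description of the range in Theorem 2, we can write

$$D\phi=i\gamma\phi+(L-\mu_0)\xi_1,\qquad\gamma=\|\eta\phi\|^2/Q,\quad \xi_1\perp\phi .$$

The derivative is therefore the composition of the two maps

$$(\dot\xi,\dot\mu+i\dot\lambda)\mapsto(\dot\xi+\dot\lambda\xi_1,\ \dot\mu-i\gamma\dot\lambda),\qquad(\dot\xi,\dot\zeta)\mapsto A^{-1}\left[(L-\mu_0)\dot\xi-\dot\zeta\phi\right].$$

Both are invertible compact perturbations of the identity. The first has degree $-\operatorname{sgn}Q$. The second is complex-linear, so it has degree $1$. A product mode has the same $Q$ as its $x$-factor. By (11), the indices thus add up to $-\kappa(\mu_1)$.

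In the general case, we perturb the problem at $s=0$. Replace $g$ by $g+t\psi$, where $\psi\ge0$ is a smooth bump. By (11), $\partial_t\Theta>0$ wherever $\Theta\in2\pi\mathbb Z$. Sard's theorem then gives arbitrarily small $t$ for which $\partial_k\Theta\ne0$, and so $Q\ne0$, at all 1D eigenvalues.

Next, shift the finitely many relevant $\nu_j$ by adding small real multiples of rank-one eigenprojections to $L_y$, so that the sums $k^2+\nu_j>\mu_1$ become distinct. These projections are bounded on $Y$ for small $\beta$. They are self-adjoint and commute with $D$, so (14) remains valid.

All real eigenvalues above $\mu_1$ are now algebraically simple, and their modes lie close to the set of original ones. Neither the index nor $\kappa(\mu_1)$ changes under a small perturbation, so the previous calculation applies. ∎

### D. Global continuation of soliton families

**Theorem 3.** *Let $\sigma=-1$ and $d\le3$. Suppose $\mu_1>\mu_*$ is not an eigenvalue and $\kappa(\mu_1)\ne0$. Then a connected family joins a linear mode to a soliton with propagation constant $\mu_1$. If $g$ does not change sign and $\int|g|>\pi/2$, this holds for every $\mu_1\in(\mu_*,\,k_0^2+\nu_1)$ that is not an eigenvalue.*

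*Proof.* We first show that $\Sigma_1=\mathcal S_{-1}\cap\{\mu\ge\mu_1\}$ is compact. Taking $\chi=0$ in (19) gives

$$2\delta+|s|\int|v|^4\le C_0\int_{|\mathbf r|<R}|v|^2\le C_0 .$$

By the Cauchy–Schwarz inequality, $\int|v|^4$ is bounded below, so $|s|$ is bounded. Equation (13) also gives $\mu+\|\nabla v\|^2\le\sup\operatorname{Re}V$. Since $H^1\subset L^6$, the equation then bounds $v$ in $H^2$. The uniform decay from (19) gives compactness in $L^2\cap L^6$, and the equation upgrades this to $H^2$.

In a compact metric space, two closed sets that are joined by no connected subset can be separated by an open and closed subset [17]. If the required family did not exist, $\Sigma_1$ would thus have an open and closed subset $\Sigma$ containing all its linear modes and no point with $\mu=\mu_1$. This $\Sigma$ is compact and open in $\mathcal S_{-1}$, which contradicts Lemma 3.

The last statement follows from (12). ∎

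In 1D, Theorem 3 and Eq. (10) give a sharp criterion. *For $g$ of one sign, defocusing solitons with $\mu>0$ exist if and only if $\int|g|>\pi/2$.*

Lemma 2 allows us to continue the 1D focusing family as well.

**Theorem 4.** *Let $d=1$, $g>0$, $\int g>\pi/2$, and $xg'\le0$ for large $|x|$. Consider the maximal connected family through the linear mode at $k_0^2$. The propagation constants of its solitons fill exactly $(k_0^2,\infty)$ when $\sigma=1$, and exactly $(0,k_0^2)$ when $\sigma=-1$.*

*Proof.* By Lemma 2, the family consists of fundamental solutions, contains no other linear mode, and has its solitons in the stated interval.

Let $\mu_2$ be any point of that interval. The fundamental solutions in $\mathcal S_\sigma$ with $\mu$ in the closed interval between $k_0^2$ and $\mu_2$ form a compact set. For $\sigma=1$ this is Lemma 2, and for $\sigma=-1$ it follows from the proof of Theorem 3.

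If the family did not reach $\mu_2$, the separation argument above would give a compact open subset of $\mathcal S_\sigma$ whose only linear mode is at $k_0^2$. Lemma 3, with $\mu_1$ slightly below $k_0^2$, then contradicts (12). ∎

### E. Focusing families of large amplitude

Let $\Phi$ be the positive radial solution in $H^1(\mathbb R^d)$ of $\Delta\Phi-\Phi+\Phi^3=0$. The linearization of $\Delta W-W+|W|^2W$ at $\Phi$ is Fredholm, and it is self-adjoint for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Its kernel is spanned by the orthogonal functions $e_0=i\Phi$ and $e_l=\partial_l\Phi$, $1\le l\le d$ [22].

**Theorem 5.** *Let $\sigma=1$ and $g\not\equiv0$. If $d\ge2$, let $h\in C^1$ have bounded gradient, and suppose $\nabla h$ has nonzero Brouwer degree on some bounded open set $\Omega$. For $d=2$, this degree condition holds whenever $h\not\equiv0$. Then there is a connected family of solitons that covers all sufficiently large $\mu$. It has the form*

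$$u=\sqrt\mu\,W\big(\sqrt\mu\,(\mathbf r-\mathbf p)\big),\qquad\|W-\Phi\|_{H^2}=O(1/\mu),$$

*with bounded centers $\mathbf p$.*

*Proof.* Let $\varepsilon=\mu^{-1/2}$, $\mathbf p=(x_0,y_0)$ and $\mathbf r=\mathbf p+\varepsilon Z$. The soliton equation becomes

$$\mathcal F\equiv\Delta W-W+|W|^2W+\varepsilon^2V(\mathbf p+\varepsilon Z)W=0 .$$

For small $\varepsilon$ and every $\mathbf p$, the contraction principle gives $W=\Phi+O(\varepsilon^2)$ in $H^2$, with $W-\Phi$ orthogonal to the kernel, such that $\mathcal F=\sum c_le_l$ with real $c_l$. This $W$ is continuous in $(\mathbf p,\varepsilon)$, and the estimate is uniform in $\mathbf p$.

The $d+1$ functions $iW$, $(\partial_1+i\varepsilon g)W$ and $\partial_lW$ ($l\ge2$) differ from $e_0,\dots,e_d$ by $O(\varepsilon)$ in $L^2$. So all $c_l$ vanish if and only if $\mathcal F$ is orthogonal to these functions.

Orthogonality to $(\partial_1+i\varepsilon g)W$ holds identically, by (14). This leaves $d$ conditions for the $d$ components of $\mathbf p$. The corresponding inner products are

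$$\operatorname{Re}\langle iW,\mathcal F\rangle=\varepsilon^2\int g'|W|^2,$$

$$\operatorname{Re}\langle\partial_lW,\mathcal F\rangle=-\frac{\varepsilon^3}{2}\int(\partial_lh)|W|^2-\varepsilon^2\int g'\operatorname{Im}\left(\overline{\partial_lW}\,W\right),$$

where $g'$ and $\partial_lh$ are evaluated at $\mathbf p+\varepsilon Z$. The last term is $O(\varepsilon^4)$, because $\Phi$ is real. After division by $\varepsilon^2$ and $-\varepsilon^3/2$ respectively, these expressions converge locally uniformly to

$$\|\Phi\|^2\big(g'(x_0),\ \nabla h(y_0)\big).$$

Since $g$ is nonzero and vanishes at infinity, $g'$ has opposite signs at the ends of some interval $I_0$. The same remark applies to $h$ when $d=2$. The limit map therefore has nonzero degree on $I_0\times\Omega$. By the continuation property of the degree, there is a connected set of zeros $(\mathbf p,\varepsilon)$ that covers all small $\varepsilon>0$. ∎

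### F. An example

We apply these results to the potential used in [9],

$$g(x)=0.8\left[\operatorname{sech}(x+2)+1.2\operatorname{sech}(x-2)\right],\qquad h(y)=2\operatorname{sech}^2y .$$

Here $g>0$, $xg'<0$ for $|x|>2$, and $\int g=1.76\pi$. The value $k_0^2\approx0.3708$ is reported in [9], but it is not needed in our proofs.

In 1D, focusing solitons exist for all $\mu>0$ by Theorem 1. The top mode has $q>0$, so $Q>0$ and $M>0$, and its perturbation series converges by Theorem 2. By Theorem 4, this family extends to $\mu\to\infty$ under focusing nonlinearity and to $\mu\to0$ under defocusing nonlinearity.

In 2D, we have $\nu_1=1$. Bounding each term of $g$ by its maximum on the intervals cut out by $-1,0,1,\frac32,\frac74$ shows that $g<1$. Hence $\mu_*=1$, which is the edge of the real continuous spectrum.

The top mode is a product, so again $Q,M>0$, and the series at $\mu_0=1+k_0^2$ converges. By Theorem 3, defocusing solitons exist throughout $1<\mu<\mu_0$, except possibly at linear eigenvalues. By Theorem 5, focusing solitons exist for all large $\mu$.

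## IV. Summary and Discussion

We have proved that Wadati-type potentials support exact soliton families without any symmetry, in one, two and three dimensions. The small-amplitude expansions of [9] converge once their phase is normalized. The families also exist far from the linear limit, and in the focusing case they need no linear mode.

All of these results come from the conservation law. In 1D, it reduces the soliton equation to an area-preserving flow, which forces the intersection sought in the shooting argument of [7]. In every dimension, it forces the auxiliary parameter in (15) to vanish, so that the implicit function theorem and degree theory apply.

Some questions remain open. For focusing nonlinearity in 2D and 3D, we have treated small and large amplitudes, but we have not shown that the two families connect. In 1D, Theorem 1 does not cover slowly decaying tails that oscillate or have opposite signs, and it does not assert that its solitons form a single connected family. The stability of these solitons has not been addressed.
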